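\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\SE}{\operatorname{SE}}
\newcommand{\ASE}{\operatorname{ASE}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Local uniform rotundity does not imply Lindenstrauss property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a locally uniformly rotund (LUR) Banach space may fail Lindenstrauss property A, which answers a question of Jung, Mart\'in and Rueda Zoca. First, for every infinite-dimensional uniformly convex space $Y$, in particular for $Y=\ell_2$, we construct a separable LUR space $X$ such that the norm attaining operators from $X$ to $Y$ are not dense. Next, we give LUR norms failing property A on $L_1[0,1]$ and on every separable space containing $c_0$. Finally, we prove that every LUR renormable space without the Radon--Nikod\'ym property has an equivalent norm whose strongly exposing functionals are dense, but which fails property A and for which the absolutely strongly exposing operators into the Euclidean plane are not dense. This yields new characterisations of the Radon--Nikod\'ym property.
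\end{abstract}

\maketitle

\section{Introduction}

This paper answers some questions on the extent to which the rotundity of a Banach space forces the norm attaining operators defined on it to be dense. We first recall the notions involved. All spaces are real. Given Banach spaces $X$ and $Y$, an operator $T\in\Lin(X,Y)$ \emph{attains its norm}, written $T\in\NA(X,Y)$, if $\|Tx\|=\|T\|$ for some $x$ in the unit sphere of $X$. By the Bishop--Phelps theorem \cite{BP}, $\NA(X,\R)$ is always dense in $X^*$. The space $X$ has \emph{(Lindenstrauss) property A} \cite{Lin} if $\NA(X,Y)$ is dense in $\Lin(X,Y)$ for every $Y$.

Since its introduction, property A has been linked to strongly exposed points. We write $\SE(X)$ for the set of strongly exposing functionals on $X$, and $\ASE(X,Y)$ for the set of absolutely strongly exposing operators, which is a subset of $\NA(X,Y)$ (see Subsection~\ref{sub:notation}). The known results which concern us are the following.
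\begin{enumerate}
\item[(P1)] If $X$ has the Radon--Nikod\'ym property (RNP), then $\ASE(X,Y)$ is dense for every $Y$ \cite{Bou}.
\item[(P2)] The same holds if the unit ball of $X$ is the closed convex hull of a \emph{uniformly} strongly exposed set (\cite{Lin}, \cite[Proposition 4.2]{CGMR}).
\item[(P3)] If $\SE(X)$ is dense, then $\ASE(X,Y)$ is dense for several classes of range spaces, among them the finite-dimensional polyhedral spaces and the closed subspaces of $c_0$ \cite{JMR}.
\item[(N1)] Every space without the RNP has an equivalent norm failing property A \cite{Bou,Huff}.
\item[(N2)] There is a space $G$, whose unit ball has no extreme points, such that $\NA(G,\ell_p)$ is not dense for $1<p<\infty$ \cite{Gow}. Every infinite-dimensional strictly convex space is the range of some counterexample \cite{Aco}.
\item[(N3)] If $X$ has an equivalent locally uniformly rotund (LUR) norm and $\SE(X)$ is not dense, then $X$ fails property A \cite[Theorem 2.1]{JMR}.
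\item[(N4)] The unit ball of the Lipschitz-free space over the Euclidean circle is the closed convex hull of its strongly exposed points, but its strongly exposing functionals are not dense \cite[Theorem 2.1]{CGMR}. Hence this space fails property A \cite{JMR}.
\end{enumerate}

As far as we know, no space was known to fail property A while having $\SE(X)$ dense. The natural test case is that of LUR spaces. In such a space, every point of the sphere is strongly exposed by each of its supporting functionals, so only the uniformity in (P2) is missing. This leads to three questions.
\begin{enumerate}
\item[(Q1)] Does every LUR space have property A?
\item[(Q2)] If $\SE(X)$ is dense, is $\ASE(X,Y)$ dense when $Y$ is a Hilbert space, or at least when $Y$ is the Euclidean plane $\ell_2^2$?
\item[(Q3)] In which spaces is the density of $\SE(X)$ sufficient for property A, whatever the equivalent norm?
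\end{enumerate}
Question (Q1) is raised by Jung, Mart\'in and Rueda Zoca in the introduction of \cite{JMR}. Question (Q2) is the most basic open case of the leading problem of that paper, which asks for which $Y$ the density of $\SE(X)$ implies that of $\ASE(X,Y)$.

Our starting point is the proof of (N4) by Chiclana, Garc\'ia-Lirola, Mart\'in and Rueda Zoca. A chord of the circle falls short of its arc, of length $\ell$, by an amount of order $\ell^3$, and this curvature makes every molecule strongly exposed. They use a Cantor set, suggested by F.~Nazarov, which has a gap of length at least $\ell^2$ between any two of its points at distance $\ell$. The gap outweighs the curvature, and so no molecule can be a point of norm attainment. The argument was adapted to $C^1$ curves in \cite{Chi}. The lesson we draw is that strong exposure is of no use if each point has a scale at which a flat piece outweighs it. Here we place such flat pieces in the unit ball itself, so that they are invisible to functionals but are detected by the curvature of the range space.

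In Theorem~\ref{thm:LUR} we answer (Q1) in the negative, in a strong form: any infinite-dimensional uniformly convex space can be the range of a counterexample with LUR domain. In Theorem~\ref{thm:classical} we show that there are LUR norms failing property A on $L_1[0,1]$ and on every separable space containing $c_0$.

For (Q2) and (Q3) we also use the second construction of \cite{CGMR}. In \cite[Theorem 2.5]{CGMR}, density is restored by placing above a segment a discrete set of points whose heights tend to zero. In Theorem~\ref{thm:rain} we place LUR bodies above a ball without strongly exposed points, each of them over a flat piece much wider than its height. This gives a negative answer to (Q2), already for $\ell_2^2$. It also answers (Q3) for LUR renormable spaces, and so for all separable spaces: the answer is exactly those with the RNP (Corollary~\ref{cor:RNP}). Section~\ref{sec:by} contains two by-products.

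\subsection{Notation and some background}\label{sub:notation}
The closed unit ball and the unit sphere of $X$ are $B_X$ and $S_X$. The norm is \emph{LUR} if $x^j\to x$ whenever $x,x^j\in S_X$ and $\|x+x^j\|\to2$. The \emph{modulus of convexity} of $Y$ is
\[
\delta_Y(\eps)=\inf\bigl\{1-\tfrac12\|u+v\|\colon u,v\in B_Y,\ \|u-v\|\geq\eps\bigr\},
\]
and $Y$ is \emph{uniformly convex} if $\delta_Y(\eps)>0$ for $0<\eps\leq 2$. For a bounded set $C\subset X$ and $f\in X^*$ we put $h_C(f)=\sup_Cf$.

A functional $f$ \emph{strongly exposes} $B_X$ at $x$ if every sequence $(x_n)$ in $B_X$ with $f(x_n)\to\|f\|$ converges to $x$. Then $f\in\SE(X)$, and $x$ is a \emph{strongly exposed point}. An operator $T$ is \emph{absolutely strongly exposing} if there is $x\in S_X$ such that every sequence $(x_n)$ in $B_X$ with $\|Tx_n\|\to\|T\|$ has a subsequence converging to $x$ or to $-x$.

Separable spaces have equivalent LUR norms. If $|\cdot|$ is an LUR norm and $\|\cdot\|$ is equivalent to it, then $(\|\cdot\|^2+\eps|\cdot|^2)^{1/2}$ is LUR for every $\eps>0$. The $\ell_p$-sum of two LUR spaces is LUR for $1<p<\infty$. See \cite{DGZ} for these facts. We will also use the following ones.
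\begin{enumerate}
\item[(F1)] A non-zero $f$ belongs to $\SE(X)$ if and only if the norm of $X^*$ is Fr\'echet differentiable at $f$ (\v{S}mulyan, see \cite[Chapter I]{DGZ}). In particular, $\SE(X)$ is a $G_\delta$ set.
\item[(F2)] If $X$ is LUR, every non-zero norm attaining functional belongs to $\SE(X)$. So $\SE(X)$ is dense, by \cite{BP}.
\item[(F3)] An operator $T\colon X\to Y$ attains its norm at a strongly exposed point in each of these cases: $T\in\ASE(X,Y)$ \cite[Proposition 3.14]{CGMR}; or $Y$ is LUR and $T$ is a norm attaining isomorphic embedding (\cite{Lin}, \cite[Lemma 2.2]{JMR}).
\item[(F4)] A space without the RNP has an equivalent norm whose ball is not dentable, and so has no strongly exposed points \cite{DP}.
\item[(F5)] If $(y_k)$ is a normalised basic sequence in a uniformly convex space, there are $p>1$ and $K>0$ such that $\|\sum s_ky_k\|\leq K(\sum|s_k|^p)^{1/p}$ for all finitely supported $(s_k)$ \cite{GG}.
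\end{enumerate}

\section{The locally uniformly rotund examples}

Put $H_0=0$ and $H_m=1+\frac12+\dots+\frac1m$. Gowers' space $G$ is the completion of the finitely supported sequences under the norm
\[
\|x\|_G=\sup_{m\geq1}\ \sup_{|A|=m}\ \frac1{H_m}\sum_{i\in A}|x_i| .
\]
The unit vectors $(e_k)$ form a normalised $1$-unconditional basis of $G$. The $m$-th largest modulus of a coordinate of $x$ is at most $\|x\|_GH_m/m$, so $G$ is continuously contained in $\ell_p$ for every $p>1$.

Gowers observed that at each $x\in S_G$ the sphere contains segments in all the directions $e_k$ with $k$ large. A norm attaining operator into a strictly convex space must then vanish on those $e_k$. An LUR sphere contains no segments at all. Nevertheless, enough of this flatness can be kept.

\begin{theorem}\label{thm:LUR}
Let $Y$ be an infinite-dimensional uniformly convex Banach space. Then there is a Banach space $X$, isomorphic to $G$, such that
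\begin{enumerate}
\item[(a)] $X$ is LUR,
\item[(b)] but $\NA(X,Y)$ is not dense in $\Lin(X,Y)$.
\end{enumerate}
\end{theorem}

Two comments are in order before the proof.

\begin{remark}
(a) The theorem gives a negative answer to (Q1). By (F2), it also shows that the necessary condition for property A in (N3) is not sufficient.

(b) The proof will show that a single space $X$ works for all $Y$ whose modulus of convexity is of power type, and so for all infinite-dimensional $L_p$ spaces with $1<p<\infty$.
\end{remark}

Let $E$ be a space with a normalised $1$-unconditional basis $(e_k)$. For $x\in E$ we write
\[
Q_nx=\sum_{k\geq n}x_ke_k,\qquad \nu_n=\nu_n(x)=\|Q_nx\|_E ,
\]
so that $\nu_n$ decreases to $0$. We call $n\geq2$ a \emph{gap} of $x$ if
\[
\nu_{n-1}>0\quad\text{and}\quad \nu_n\leq(1-n^{-2})\,\nu_{n-1}.
\]
Since $\prod_{n\geq2}(1-n^{-2})>0$, a vector with infinite support has infinitely many gaps. If $x\neq0$ has finite support, the least $n$ with $\nu_n=0$ is a gap.

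The key point is that a gap at $n$ produces a flat piece whose relative size depends only on $n$. Fix an increasing sequence of integers $m_n$ with $H_{m_n}\geq n^3$, and put $\gamma_n=1/(2m_n)$.

\begin{lemma}\label{lem:gap}
Let $y\in G\setminus\{0\}$ satisfy $\|Q_ny\|_G\leq(1-n^{-2})\|y\|_G$. If $|t|\leq\gamma_n\|y\|_G$ and $|y_k|\leq\gamma_n\|y\|_G$, then $\|y+te_k\|_G\leq\|y\|_G$.
\end{lemma}

\begin{proof}
We may suppose that $\|y\|_G=1$. Let $A$ be a set of $m$ indices, and let $\sigma$ be the sum of the moduli of the coordinates of $y+te_k$ over $A$. If $m\geq m_n$, then
\[
\sigma\leq (n-1)+H_m\|Q_ny\|_G+|t|\leq n+H_m-n^{-2}H_m\leq H_m .
\]
Now let $m<m_n$. If $k\notin A$, then $\sigma\leq H_m$. If $k\in A$, then
\[
\sigma\leq H_{m-1}+|y_k|+|t|\leq H_{m-1}+1/m_n\leq H_m.\qedhere
\]
\end{proof}

Our norms are a variant of Kadec's classical renorming by tails (see \cite{DGZ}). We include the verification of the LUR property.

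\begin{lemma}\label{lem:LUR}
Let $E$ be as above, let $(a_n)$ be a summable sequence of positive numbers, and let $M\colon[0,\infty)\to[0,\infty)$ be increasing and strictly convex, with $M(0)=0$. Define
\[
\Phi(x)=\sum_{n=1}^\infty a_n\bigl[M(\|Q_nx\|_E)+M(|x_n|)\bigr].
\]
Then $\{\Phi\leq1\}$ is the unit ball of an equivalent LUR norm $\|\cdot\|$ on $E$, with unit sphere $\{\Phi=1\}$. Moreover, if $\rho\geq0$ and $\Phi(x)\leq1+\rho$, then $\|x\|\leq1+\rho$.
\end{lemma}

\begin{proof}
The function $\Phi$ is even, convex and Lipschitz on bounded sets. Also $\Phi(0)=0$ and $\Phi(x)\geq a_1M(\|x\|_E)$. This gives all the assertions except the LUR property.

Suppose that $\Phi(x)=\Phi(x^j)=1$ and $\|x+x^j\|\to2$. By uniform continuity,
\[
\tfrac12\Phi(x)+\tfrac12\Phi(x^j)-\Phi\bigl(\tfrac12(x+x^j)\bigr)\longrightarrow0 .
\]
Each summand of $\Phi$ contributes a non-negative amount to this expression, so each contribution tends to zero. As $M$ is increasing and strictly convex, it follows that $\|Q_nx^j\|_E\to\|Q_nx\|_E$ and $x^j_n\to x_n$ for every $n$. Hence $\limsup_j\|x-x^j\|_E\leq2\|Q_nx\|_E$ for every $n$, and $x^j\to x$.
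\end{proof}

We now choose the weights so small that the flat piece created by a gap outweighs the curvature added by all the later terms.

\begin{proposition}\label{prop:flat}
Let $\omega\colon(0,\infty)\to(0,1]$ be non-decreasing. There is an LUR space $X$, obtained by renorming $G$, with the following property. For every $x\in S_X$ there are arbitrarily small $t>0$ such that
\[
\|x\pm te_k\|\leq1+\omega(t)\qquad\text{for all sufficiently large }k .
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:LUR} to $E=G$ with
\[
M(s)=\int_0^su\,\omega(u^2/4)\,du,\qquad a_n=2^{-n}\omega(\gamma_n^2).
\]
The integrand is strictly increasing, so $M$ is strictly convex. We have
\begin{equation}\label{eq:Ma}
M(2s)\leq2s^2\omega(s^2),\qquad \sum_{j\geq n}a_j\leq\omega(\gamma_n^2)\leq1 .
\end{equation}
Fix $x\in S_X$. It is enough to find arbitrarily small $t$ with $\Phi(x\pm te_k)\leq1+\omega(t)$ for large $k$.

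Let $n$ be a gap of $x$, let $0<t\leq\gamma_n\nu_{n-1}$, and let $k\geq n$ satisfy $|x_k|\leq t$. For $j<n$, the vector $y=Q_jx$ has $\|y\|_G\geq\nu_{n-1}$ and $Q_ny=Q_nx$. So Lemma~\ref{lem:gap} gives $\|Q_j(x\pm te_k)\|_G\leq\|Q_jx\|_G$. For $j\geq n$ we have $\|Q_j(x\pm te_k)\|_G\leq\nu_n+t$. Therefore
\begin{equation}\label{eq:gain}
\Phi(x\pm te_k)\leq1+M(\nu_n+t)\sum_{j\geq n}a_j+a_kM(2t).
\end{equation}
The last summand is at most $\omega(t)/2$ for large $k$. It remains to make the middle one at most $\omega(t)/2$.

\emph{Case 1: $x$ has finite support.} Take the gap $n$ with $\nu_n=0$, and any $t\leq\min\{1,\gamma_n\nu_{n-1}\}$. By \eqref{eq:Ma}, the middle summand is at most $M(t)\leq\frac12t^2\omega(t^2/4)\leq\frac12\omega(t)$.

\emph{Case 2: $x$ has infinite support.} Take a gap $n$ so large that $\nu:=\nu_{n-1}\leq\frac12$, and put $t=\gamma_n\nu$. Then $\nu_n+t\leq2\nu$. By \eqref{eq:Ma} and since $\omega\leq 1$, the middle summand is at most
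\[
\tfrac12\,\omega(\nu^2)\,\omega(\gamma_n^2)\leq\tfrac12\,\omega\bigl(\min\{\nu,\gamma_n\}^2\bigr)\leq\tfrac12\,\omega(t).
\]
There are infinitely many gaps, so $t$ can be taken arbitrarily small.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:LUR}]
Choose a non-decreasing $\omega\colon(0,\infty)\to(0,1]$ with $\omega(t)<\delta_Y(t^2)$ for all small $t$. For instance, take $\omega(t)=\frac12\delta_Y(\min\{t,1\}^2)$. If $\delta_Y$ is of power type, $\omega(t)=e^{-1/t}$ will do. Let $X$ be given by Proposition~\ref{prop:flat}.

We claim that $Te_k\to0$ for every $T\in\NA(X,Y)$. Suppose that $\|T\|=\|Tx\|=1$ with $x\in S_X$, and take a small $t$ as in the proposition. For large $k$, the vectors
\[
u_\pm=\frac{T(x\pm te_k)}{1+\omega(t)}
\]
belong to $B_Y$. Their midpoint has norm $(1+\omega(t))^{-1}>1-\delta_Y(t^2)$. Hence $\|u_+-u_-\|<t^2$, which gives $\|Te_k\|<t$. As $t$ is arbitrarily small, the claim follows.

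The sequence $(e_k)$ is bounded in $X$, so $Te_k\to0$ also for every $T$ in the closure of $\NA(X,Y)$. Let $(y_k)$ be a normalised basic sequence in $Y$. By (F5) and the inclusion $G\subset\ell_p$, there is $T_0\in\Lin(X,Y)$ with $T_0e_k=y_k$ for all $k$. This operator is not in that closure.
\end{proof}

The phenomenon is not peculiar to $G$. It occurs in the two classical spaces without the RNP, although with ranges which are not uniformly convex.

\begin{theorem}\label{thm:classical}
The following spaces have an equivalent LUR norm which fails property A:
\begin{enumerate}
\item[(a)] every separable Banach space containing an isomorphic copy of $c_0$;
\item[(b)] $L_1[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{lem:LUR} to $E=c_0$ with $M(s)=s^4$ and $a_n=4^{-n}$. The resulting LUR norm is $\Phi^{1/4}$. We claim that for all $x\in c_0$ and $\eps>0$ there are $n$ and $t>0$ such that
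\begin{equation}\label{eq:c0}
\Phi(x\pm te_n)\leq\Phi(x)+\eps2^{-n}t^2 .
\end{equation}
If $n=1$, or if $\nu_n+t\leq\nu_{n-1}$, then only the two terms of index $n$ can increase when $x$ is replaced by $x\pm te_n$. The total increase is then at most $2\cdot4^{-n}(\nu_n+t)^4$. If $x$ has finite support, take the least $n$ with $\nu_n=0$ and $t$ small. Otherwise, take a gap $n$ and $t=n^{-2}\nu_{n-1}$. The increase is at most $2\cdot4^{-n}n^4\nu_{n-1}^2t^2$, and \eqref{eq:c0} holds if the gap is large enough.

By Sobczyk's theorem \cite{AK}, our space has the form $X=c_0\oplus Z$. Take an LUR norm $|\cdot|$ on $Z$, and give $X$ the LUR norm $\|(x,z)\|=(\Phi(x)+|z|^4)^{1/4}$. As in \cite{Lin}, the range is a strictly convex renorming of $c_0$: let $W$ be $c_0$ with
\[
\|y\|_W^2=\|y\|_\infty^2+\sum_n2^{-n}y_n^2 .
\]
The operators $S\colon X\to W$ such that $\|Se_n-e_n\|_\infty\leq\frac12$ for all $n$ form a neighbourhood of the natural projection. Suppose that one of them attains its norm at $u=(x,z)\in S_X$. Take $n$ and $t$ as in \eqref{eq:c0}. The $n$-th coordinate of $Se_n$ is at least $\frac12$, so
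\[
2\|S\|^2+2^{-n-1}t^2\leq\|S(u+te_n)\|_W^2+\|S(u-te_n)\|_W^2\leq2\|S\|^2(1+\eps2^{-n}t^2)^{1/2}.
\]
Thus $\eps\|S\|^2\geq\frac12$ for every $\eps>0$, which is absurd.

(b) Let $\varphi(s)=\sqrt{1+s^2}-1$. The function $\varphi''(s)=(1+s^2)^{-3/2}$ decreases with $|s|$, and $\varphi''(s)\leq K^3\varphi''(Ks)$ for $K\geq1$. For $0<\eta\leq1$ put
\[
M_\eta(s)=|s|+\eta\varphi(s),\qquad \Phi_\eta(x)=\int_0^1M_\eta(x),
\]
and let $X_\eta$ be $L_1[0,1]$ with unit ball $\{\Phi_\eta\leq1\}$. Then $\|\cdot\|_{L_1}\leq\|\cdot\|_{X_\eta}\leq2\|\cdot\|_{L_1}$, and $\Phi_\eta$ is $2$-Lipschitz on $L_1$.

The space $X_\eta$ is LUR. Indeed, let $\Phi_\eta(x)=\Phi_\eta(x^j)=1$ and $\Phi_\eta(\frac12(x+x^j))\to1$. By the strict convexity of $M_\eta$, every subsequence of $(x^j)$ has a further subsequence converging to $x$ almost everywhere. Along it, $M_\eta(x^j)\to M_\eta(x)$ in $L_1$ by Scheff\'e's lemma. Since $|x^j|\leq M_\eta(x^j)$, it follows that $x^j\to x$ in $L_1$.

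Fix $\eta=10^{-6}$. We show that no operator $S$ with $\|S-\mathrm{Id}\|_{\Lin(L_1,L_1)}\leq\frac1{10}$ belongs to $\NA(X_\eta,X_1)$. Suppose that such an $S$ attains its norm $\lambda$ at $x\in S_{X_\eta}$. Note that $\frac9{20}\leq\lambda\leq\frac{11}5$. We have $\Phi_1(Sx/\lambda)=1$ and, for $\rho\geq0$,
\begin{equation}\label{eq:mod}
\Phi_\eta(y)\leq1+\rho\ \Longrightarrow\ \|Sy/\lambda\|_{X_1}\leq1+\rho\ \Longrightarrow\ \Phi_1(Sy/\lambda)\leq1+2\rho .
\end{equation}
Splitting the support of $x$ into dyadic levels, we find $a>0$ such that $A=\{a\leq|x|<2a\}$ has measure $|A|>0$ and
\[
\int_A|Sx-x|\leq\frac1{10}\int_A|x|\leq\frac{a|A|}5 .
\]
Choose a measurable $v$, vanishing outside $A$, with $|v|=a/2$ on $A$ and $\int_AM_\eta'(x)v=0$. Put $\beta=a^2\varphi''(a)|A|$. Taylor's formula gives
\[
\Phi_\eta(x\pm v)\leq1+\tfrac12\eta\,\varphi''(a/2)(a/2)^2|A|\leq1+\eta\beta .
\]
Write $y=Sx/\lambda$ and $w=Sv/\lambda$. By \eqref{eq:mod},
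\begin{equation}\label{eq:upper}
\Phi_1(y+w)+\Phi_1(y-w)-2\Phi_1(y)\leq4\eta\beta .
\end{equation}
On the other hand, $\|Sv-v\|_{L_1}\leq a|A|/20$. By Chebyshev's inequality, there is a subset of $A$ of measure at least $\frac35|A|$ on which $|Sx-x|\leq a$ and $|Sv-v|\leq a/4$. On this subset $|y|+|w|\leq9a$ and $|w|\geq a/9$, so
\[
\varphi(y+w)+\varphi(y-w)-2\varphi(y)\geq(a/9)^2\varphi''(9a)\geq9^{-5}a^2\varphi''(a).
\]
By convexity, the left-hand side of \eqref{eq:upper} is then at least $\frac359^{-5}\beta>4\eta\beta$, a contradiction.
\end{proof}

A space with an unconditional basis which does not contain $c_0$ is isomorphic to a separable dual \cite{AK}, and so has the RNP. Together with (P1), this gives the following.

\begin{corollary}
A Banach space with an unconditional basis has the RNP if and only if all its equivalent LUR norms have property A.
\end{corollary}

We do not know whether this equivalence holds for every separable space. In the next section we prove that it does if the LUR property is relaxed to the density of the strongly exposing functionals.

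\section{Density of strongly exposing functionals and the Radon--Nikod\'ym property}

The main result of this section applies to every separable space without the RNP, and allows two-dimensional ranges.

\begin{theorem}\label{thm:rain}
Let $X$ be a Banach space which has an equivalent LUR norm and fails the RNP. Let $Y$ be a uniformly convex space of dimension at least two. Then $X$ has an equivalent norm for which
\begin{enumerate}
\item[(a)] $\SE(X)$ is dense in $X^*$,
\item[(b)] $\ASE(X,Y)$ is not dense in $\Lin(X,Y)$,
\item[(c)] $X$ fails property A.
\end{enumerate}
\end{theorem}

We state its consequences first. Combined with (P1), it sharpens the Bourgain--Huff theorem (N1) for LUR renormable spaces.

\begin{corollary}\label{cor:RNP}
For a Banach space $X$ with an equivalent LUR norm, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has the RNP.
\item[(ii)] Every equivalent norm for which $\SE(X)$ is dense has property A.
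\item[(iii)] For every equivalent norm for which $\SE(X)$ is dense, $\ASE(X,\ell_2^2)$ is dense.
\end{enumerate}
\end{corollary}

If $X$ and $Y^*$ are separable and $\NA(X,Y)$ is residual, then $\ASE(X,Y)$ is dense \cite[Section 4]{JMR}. By (F1), we deduce that residuality does not pass from functionals to pairs of functionals.

\begin{corollary}
Every separable space $X$ without the RNP has an equivalent norm for which $\NA(X,\R)$ is residual but $\NA(X,\ell_2^2)$ is not.
\end{corollary}

For the proof, fix an equivalent LUR norm $|\cdot|$ on $X$ and a two-dimensional subspace $F$ of $X$. By (F4), fix also an equivalent norm $\|\cdot\|_0$ whose ball $B_0$ has no strongly exposed points. Put $S_F=\{v\in F\colon\|v\|_0=1\}$.

The construction is contained in the next lemma. Its first step adds a compact convex set to the ball, as is done in \cite{DGS}. The support function of that set is a series of the type used by Read \cite{Read}.

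\begin{lemma}\label{lem:rain}
Given any function $\omega\colon(0,1)\to(0,\infty)$, there is a norm $\|\cdot\|$ on $X$, with unit ball $B$ satisfying $B_0\subset B\subset2B_0$, such that:
\begin{enumerate}
\item[(a)] its strongly exposing functionals are dense in $X^*$;
\item[(b)] for every strongly exposed point $x$ of $B$ there are $r\in(0,1)$, $v\in S_F$ and $z\in X$ with
\[
\|z\pm rv\|\leq1\qquad\text{and}\qquad\|x-z\|\leq\omega(r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(v_i)_{i\geq1}$ be dense in $S_F$. Put $r_i=2^{-i-1}$, $\eta_i=\min\{r_i,\omega(r_i)\}$, and
\[
Z=\Bigl\{\sum_is_ir_iv_i\colon|s_i|\leq1\Bigr\},\qquad C=B_0+Z .
\]
The set $Z\subset\frac12B_0$ is compact, convex and symmetric, and $h_Z(f)=\sum_ir_i|f(v_i)|$. For each $i$, take a non-zero $\phi_i\in F^*$ with $\phi_i(v_i)=0$, and let
\[
c_i=\sum_jr_j\sign(\phi_i(v_j))\,v_j ,
\]
where $\sign0=0$. Then $c_i\pm r_iv_i\in Z$. If $f\in X^*$ vanishes at $v_i$, then $f|_F$ is a multiple of $\phi_i$. Hence
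\begin{equation}\label{eq:edge}
f(v_i)=0\ \Longrightarrow\ |f(c_i)|=h_Z(f).
\end{equation}
Let $U_i$ be the unit ball of an LUR norm with
\[
(1+\eta_i/2)B_0\subset U_i\subset(1+\eta_i)B_0 .
\]
The norm $(1+\eta_i)^{-1}(\|\cdot\|_0^2+\eps|\cdot|^2)^{1/2}$ has this property for small $\eps$. Let $\mathcal D$ be the countable family of all the sets $c_i+U_i$ and $-c_i+U_i$. We define $B$ as the closed convex hull of $C$ and the members of $\mathcal D$. It is symmetric, and $B_0\subset B\subset2B_0$. The corresponding dual norm is
\[
h_B=\max\Bigl\{h_C,\ \sup_{D\in\mathcal D}h_D\Bigr\}.
\]

Consider the open set $O=\{f\in X^*\colon h_B(f)>h_C(f)\}$. We have $h_{\pm c_i+U_i}\leq h_C+\eta_ih_{B_0}$ and $\eta_i\to0$. Therefore
\begin{equation}\label{eq:max}
\text{for every }f\in O\text{ there is }D\in\mathcal D\text{ with }h_B(f)=h_D(f).
\end{equation}
The set $O$ is dense. Indeed, if $f\neq0$ and $f(v_i)=0$, then \eqref{eq:edge} gives
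\[
h_B(f)\geq|f(c_i)|+h_{U_i}(f)\geq h_Z(f)+(1+\eta_i/2)h_{B_0}(f)>h_C(f).
\]
Such functionals are dense: any $g\in X^*$ vanishes at some point of $S_F$, so $|g(v_i)|$ takes arbitrarily small values, and a perturbation of $g$ of $\|\cdot\|_0$-norm $|g(v_i)|$ vanishes at $v_i$.

(a) Let $V\subset X^*$ be open and non-empty. By \eqref{eq:max}, the non-empty open set $V\cap O$ is covered by the countably many closed sets $\{h_B=h_D\}$. By Baire's theorem, there are an index $i$, a sign, and a non-empty open set $V'\subset V$ such that
\[
h_B(f)=\pm f(c_i)+h_{U_i}(f)\qquad(f\in V').
\]
By (F2) and (F1), $h_{U_i}$ is Fr\'echet differentiable at some non-zero $f\in V'$. Then so is $h_B$, and $f$ strongly exposes $B$.

(b) Let $f$ strongly expose $B$ at $x$. Suppose that $f\notin O$, and take $z_0\in Z$ with $f(z_0)=h_Z(f)$. If $b_n\in B_0$ and $f(b_n)\to h_{B_0}(f)$, then $f(b_n+z_0)\to h_C(f)=h_B(f)$, and so $b_n\to x-z_0$. Thus $B_0$ has a strongly exposed point, which is false.

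Hence $f\in O$, and we may take $D$ as in \eqref{eq:max}. A sequence in $D$ maximising $f$ converges to $x$, so $x\in D$. That is, $x=\theta c_i+(1+\eta_i)b$ for some $i$, some $\theta\in\{-1,1\}$ and some $b\in B_0$. Put $z=\theta c_i+b$. Then $z\pm r_iv_i\in C\subset B$ and $\|x-z\|\leq\eta_i\leq\omega(r_i)$.
\end{proof}

It remains to compare these flat pieces with the curvature of the range.

\begin{proof}[Proof of Theorem~\ref{thm:rain}]
Write $\|T\|_0$ for the norm of an operator on $(X,\|\cdot\|_0)$. For $\kappa>0$ and a Banach space $W$, consider the set
\[
\mathcal U(W)=\{T\in\Lin(X,W)\colon\|Tv\|>\kappa\|T\|_0\text{ for all }v\in S_F\}.
\]
It is open, because $S_F$ is compact. Since $F$ is complemented, we can fix $\kappa\in(0,1)$ so that $\mathcal U(Y)$ and $\mathcal U(\ell_2^2)$ are non-empty. Renorm $X$ by Lemma~\ref{lem:rain} with
\[
\omega(r)=\min\bigl\{\tfrac12\delta_Y(\kappa r),\ \tfrac1{10}\kappa^2r^2\bigr\}.
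\]
Then (a) holds, and $\|T\|\leq2\|T\|_0$ for every operator $T$ on $X$.

(b) Suppose that $T\in\mathcal U(Y)$ attains its norm at a strongly exposed point $x$. We may assume that $\|T\|=1$. Take $r,v,z$ as in Lemma~\ref{lem:rain}. The vectors $T(z\pm rv)$ lie in $B_Y$, at distance $2r\|Tv\|>\kappa r$ from each other. Hence
\[
1-\omega(r)\leq\|Tz\|\leq1-\delta_Y(\kappa r),
\]
contrary to the choice of $\omega$. By (F3), $\mathcal U(Y)$ does not meet $\ASE(X,Y)$.

(c) Let $W=\ell_2^2\oplus_2(X,|\cdot|)$, which is LUR. Let $\mathcal V$ be the set of isomorphic embeddings $S=(S_1,S_2)\colon X\to W$ such that $\|S_1v\|>\kappa\|S\|_0$ for all $v\in S_F$. It is open, and it contains $(T,\tau\,\mathrm{Id})$ when $T\in\mathcal U(\ell_2^2)$ and $\tau>0$ is small.

Suppose that some $S\in\mathcal V$ attains its norm, and assume that $\|S\|=1$. By (F3), it does so at a strongly exposed point $x$. Take $r,v,z$ as before. The parallelogram law in $\ell_2^2$ and the convexity of $|\cdot|^2$ give
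\[
1\geq\tfrac12\bigl(\|S(z+rv)\|^2+\|S(z-rv)\|^2\bigr)\geq\|Sz\|^2+r^2\|S_1v\|^2\geq1-2\omega(r)+\tfrac14\kappa^2r^2 .
\]
So $\omega(r)\geq\frac18\kappa^2r^2$, a contradiction. Thus $\NA(X,W)$ is not dense.
\end{proof}

\section{Two by-products}\label{sec:by}

Acosta, Aguirre and Pay\'a \cite{AAP} used $G$ to show that there is no Bishop--Phelps theorem for quadratic forms. Proposition~\ref{prop:flat} shows that local uniform rotundity does not help here either.

\begin{corollary}
There is a separable LUR space on which the norm attaining continuous quadratic forms are not dense.
\end{corollary}

\begin{proof}
Let $X$ be given by Proposition~\ref{prop:flat} with $\omega(t)=e^{-1/t}$, and let $P(x)=\sum_kx_k^2$. If a quadratic form $R$ is close enough to $P$, then $R(e_k)\geq\frac12$ for all $k$, and $\sup_{B_X}R>\sup_{B_X}(-R)$. If such an $R$ attains its norm at $x\in S_X$, then $R(x)=\|R\|$. So, for arbitrarily small $t$ and suitable $k$,
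\[
2\|R\|+t^2\leq R(x+te_k)+R(x-te_k)\leq2\|R\|(1+e^{-1/t})^2 .
\]
This is impossible when $t$ is small.
\end{proof}

Finally, one of the sufficient conditions listed in the introduction of the arXiv version of \cite{JMR} is that $Y$ has the RNP and $B_Y$ has countably many strongly exposed points. Theorem~\ref{thm:rain} shows that this condition, as stated there, is not enough. It has not been used above.

\begin{example}
{\slshape There are a three-dimensional space $Y$ whose ball has countably many exposed points, and a space $X$ with $\SE(X)$ dense, such that $\ASE(X,Y)$ is not dense.}

Identify $\R^3$ with $\mathbb C\times\R$. Let $B_Y$ be the convex hull of the compact set formed by the cylinder $\{|\zeta|\leq1\}\times[-1,1]$ and the points $\pm w_{n,j}$, where
\[
w_{n,j}=\bigl((1-n^{-2})e^{2\pi ij/n},\,1+n^{-1}\bigr)\qquad(0\leq j<n).
\]
A functional exposing the cylinder at $(e^{i\theta},1)$ has the form $(\zeta,s)\mapsto\alpha\operatorname{Re}(e^{-i\theta}\zeta)+\beta s$ with $\alpha,\beta>0$. For large $n$ and a suitable $j$, its value at $w_{n,j}$ is at least
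\[
\alpha(1-n^{-2})\cos(\pi/n)+\beta(1+n^{-1})>\alpha+\beta .
\]
So the exposed points of $B_Y$ are among the $\pm w_{n,j}$.

Let $X$ be given by Theorem~\ref{thm:rain} for the range $\ell_2^2$. The operators $S=(T,g)\colon X\to Y$ with $T\in\mathcal U(\ell_2^2)$ and $\|g\|<\|T\|$ form a non-empty open set. Since $|\zeta|\leq\|(\zeta,s)\|_Y\leq\max\{|\zeta|,|s|\}$, such an $S$ can only attain its norm at a point where $T$ does. That point is not strongly exposed, so $S\notin\ASE(X,Y)$.
\end{example}

\end{document}
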